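\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage[text={6in,9in},centering]{geometry}

\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\ddbar}{\sqrt{-1}\partial \overline{\partial}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\ddt}{\frac{\partial}{\partial t}}
\newcommand{\heat}{\left( \frac{\partial}{\partial t} - \Delta \right)}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\KE}{\omega_{\mathrm{KE}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Diameter blow-up for the Chern-Ricci flow]{Diameter and potential blow-up for the Chern-Ricci flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
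We construct solutions of the Chern-Ricci flow whose diameter and potential are unbounded at a finite time, volume non-collapsing singularity. They exist in every dimension $n\ge 2$ with initial data arbitrarily close to a K\"ahler-Einstein metric, and in every dimension $n \ge 3$ with pluriclosed initial data.
\end{abstract}

\maketitle

\section{Introduction}

On a compact complex manifold $M$ of dimension $n$, a family of Hermitian metrics $\omega=\omega(t)$ solves the \emph{Chern-Ricci flow} if
\begin{equation} \label{crf}
\ddt \omega = - \Ric(\omega), \qquad \omega|_{t=0} = \omega_0,
\end{equation}
where $\Ric(\omega) = -\ddbar \log \det g$. We write $[0,T)$ for the maximal interval of existence. The \emph{potential} of the solution is $\vp(t) = \int_0^t \log (\omega(s)^n/\omega_0^n)\,ds$, so that $\omega = \omega_0 - t\Ric(\omega_0) + \ddbar \vp$.

This flow goes back to Gill \cite{G} and Tosatti-Weinkove \cite{TW1}. By the local estimates of Gill and of Sherman-Weinkove \cite{ShW}, a singularity can form only where $\omega(t)$ ceases to be uniformly equivalent to $\omega_0$. A central problem is to decide what geometric control remains at such a singularity (see the survey \cite{TW3}).

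For K\"ahler initial data a great deal remains. When $T<\infty$ the diameter is bounded. This is due to Perelman in the anticanonical class (see \cite{SeT}), to Song-Weinkove \cite{SW} for blow-downs, and to Jian-Song \cite{JS} in general. The metrics also converge in the Gromov-Hausdorff sense \cite{JS, LZ}. The potential is bounded whenever the limiting class is semipositive \cite{TZ}, and in particular whenever the initial class is rational. Several non-K\"ahler results point the same way. Tosatti-Weinkove conjectured that on a surface with a pluriclosed (equivalently, Gauduchon) metric, a non-collapsing singularity contracts $(-1)$-curves in the Gromov-Hausdorff sense. They proved the convergence, together with diameter and potential bounds, under a condition on $d\omega_0$ \cite{TW2}. Uniform upper bounds for $\omega(t)$ are known for certain initial metrics on Hopf manifolds \cite{TW1, E}.

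The purpose of this paper is to show that neither the diameter bound nor the potential bound extends to the Chern-Ricci flow, however small the torsion. Denote by $\KE$ the product metric on $\PP^1 \times \PP^1$ with $\Ric(\KE) = \KE$. The flow starting at $\KE$ is $(1-t)\KE$.

\begin{theorem} \label{maintheorem}
Let $M = \PP^1\times \PP^1$. Every $C^{\infty}$ neighborhood of $\KE$ contains a Hermitian metric $\omega_0$ for which the solution of (\ref{crf}) has $T=1$ and $\inf_{t<1} \int_M \omega(t)^2>0$, and satisfies, along a sequence of times $t_k \to 1$,
\begin{enumerate}
\item[(i)] $\displaystyle{\inf_M \vp(t_k) \le - |\log (1-t_k)|^{1/3}}$,
\item[(ii)] $\displaystyle{\mathrm{diam}(M, \omega(t_k)) \ge |\log (1-t_k)|^{1/12}}$.
\end{enumerate}
In particular, $(M, \omega(t))$ does not converge to any compact metric space in the Gromov-Hausdorff sense as $t \to T$.
\end{theorem}

The metric $\omega_0$ in the theorem is not pluriclosed. Since the condition $\partial \ov{\partial} \omega_0=0$ is preserved by the flow, one might hope that it restores the K\"ahler estimates. Beyond dimension two it does not.

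\begin{corollary} \label{corollary}
There are solutions of (\ref{crf}) with $T=1$ and volume bounded away from zero which satisfy (i) and (ii), in each of the following settings:
\begin{enumerate}
\item[(a)] $n\ge 2$, $M = \PP^1 \times \PP^1 \times \PP^{n-2}$, and $\omega_0$ is arbitrarily close to a K\"ahler-Einstein metric;
\item[(b)] $n \ge 3$, $M$ is the product of the Calabi-Eckmann threefold $S^3 \times S^3$ with $\PP^{n-3}$, and $\omega_0$ is pluriclosed.
\end{enumerate}
\end{corollary}

Along the flow one always has $\omega(t)^n \le C\omega_0^n$ up to a finite singular time \cite{TW1}. So the metrics $\omega(t_k)$ have bounded volume forms and volume bounded below, and they differ from a bounded family of smooth forms by $\partial\ov{\partial}$-exact terms. For K\"ahler metrics these conditions bound the diameter, by Guo-Phong-Song-Sturm \cite{GPSS}. Theorem \ref{maintheorem} shows that their estimate fails for Hermitian surfaces. In contrast, Sun \cite{S} proved a diameter bound for the normalized Chern-Ricci flow on minimal surfaces of general type, for every Hermitian initial metric.

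The mechanism is as follows. Suppose that the fibers of $M \to \PP^1$ have area about $\delta$ over a long annulus, and that the metric has a non-closed mixed component of size $\ve$ there. Positivity forces the base component to have average size at least about $\ve^2/\delta$. This ratio can be significant even when $\ve$ and $\delta$ are negligible in every $C^m$ norm, which gives (i). For (ii) an average is not enough, because a single short path across the annulus would defeat it. The main step is a weighted second order estimate which excludes such paths.

We stress two limitations. We obtain the blow-up only along a sequence of times, and we make no claim about pluriclosed metrics on surfaces.

\section{Preliminaries} \label{sectionprelim}

Here we write the flow in logarithmic coordinates, define the initial metrics, and construct a barrier. Until Section \ref{sectionhigher}, $M = \PP^1 \times \PP^1$.

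Let $z_1, z_2$ be affine coordinates and put $x = \log |z_1|^2$, $y = \log |z_2|^2$. We identify a real symmetric matrix $G(x,y)$ with the form
$$\sum_{i,j} G_{ij}\, \sqrt{-1}\, \frac{dz_i}{z_i} \wedge \frac{d\ov{z}_j}{\ov{z}_j}.$$
For a function $u(x,y)$, the form $\ddbar u$ is then the Hessian $D^2u$. We write $e_1, e_2$ for the standard basis of $\RR^2$ and $E_{11}, E_{22}$ for the diagonal matrix units. Set
$$\rho(x) = 2\log (1+e^x) - x, \qquad P = \rho(x) + \rho(y).$$
Then $\rho(x) \ge |x|$, the derivative $\rho'$ increases from $-1$ to $1$, and $\rho'' = 2e^{-\rho}$. We have $\KE = D^2P$ and $\det D^2P = 4e^{-P}$.

Fix a smooth function $\mu(y)$ supported in $[-1,1]$ with $0 \le \mu \le 1$ and $\int \mu =1$, and a small constant $b \in (0,1/2]$. Our initial metrics have the form $\omega_0 = \KE + \alpha$, where
\begin{equation} \label{alpha}
\alpha = b \rho''(x) E_{11} + A, \qquad A = \mu(y) \begin{pmatrix} 0 & h(x) \\ h(x) & f(x) \end{pmatrix}, \qquad 0 \le f \le 1,
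\end{equation}
and
\begin{equation} \label{pinch}
\tfrac12 \KE \le \omega_0 \le 2\KE.
\end{equation}
Put $\tau = 1-t$. The solution of (\ref{crf}) is
\begin{equation} \label{cma}
\omega = \tau \KE + \alpha + \ddbar \phi, \qquad \ddt \phi = \log \frac{\omega^2}{\KE^2}, \qquad \phi|_{t=0} = 0.
\end{equation}
Here $\phi = \vp + t\log (\omega_0^2/\KE^2)$, so $|\phi - \vp| \le 2$. At a spatial maximum of $\phi$ we have $\omega \le 2\KE$, and hence
\begin{equation} \label{upper}
\phi \le 2.
\end{equation}

By uniqueness, $\phi$ depends only on $x,y,t$. Define
$$u = (\tau+b)\rho(x) + \tau \rho(y) + \phi.$$
Then $\omega$ is the matrix $G = D^2u + A$, and (\ref{cma}) becomes
\begin{equation} \label{rma}
\ddt u = \log \det G - \log 4.
\end{equation}
On functions of $x$ and $y$, the Laplacian $\Delta = \tr_{\omega} \ddbar$ equals $G^{ij}\partial_i \partial_j$. Since $\phi$ is smooth on $M$, we have $u_x \to \pm(\tau+b)$ as $x \to \pm \infty$ and $u_y \to \pm \tau$ as $y \to \pm \infty$. From $u_{xx} = G_{11}>0$ and $u_{yy} + f\mu = G_{22}>0$ we obtain
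\begin{equation} \label{first}
|u_x| \le \tau + b, \qquad |u_y| \le \tau + f, \qquad \int_{\RR} G_{22}\, dy = 2\tau + f.
\end{equation}

We now specify $f$ and $h$. Fix a smooth nondecreasing function $f_0$ with
$$f_0(x) = \exp (-|x| \log^2 |x|) \ \textrm{ for } x \le -10, \qquad f_0(x) = 1 \ \textrm{ for } x \ge 0.$$
It extends smoothly to $\PP^1$, vanishing to infinite order at $z_1=0$. Fix also a smooth function $\beta$ supported in $[-2,2]$, with $0 \le \beta \le 1$ and $\beta=1$ on $[-1,1]$. To a large number $\ell$ we associate
\begin{equation} \label{param}
\lambda = \ell^{-3/2}, \quad \delta = e^{-\ell \log^2 \ell}, \quad \ve = \sqrt{\lambda \delta}, \quad x_* = -\tfrac32 \ell \log \ell, \quad \xi = \frac{x-x_*}{\ell}.
\end{equation}
Thus $\delta = f_0(-\ell)$ and $e^{x_*/\ell} = \lambda$. Given $\ell_1< \cdots < \ell_k$, let $\alpha_k$ be the form (\ref{alpha}) with
\begin{equation} \label{fh}
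f = bf_0 + \sum_{j=1}^k \delta_j \beta(\xi_j), \qquad h = \sum_{j=1}^k \ve_j \beta(\xi_j).
\end{equation}
This form is smooth on $M$, and $\alpha_0 \to 0$ in $C^{\infty}$ as $b \to 0$. On the support of $\alpha_k - \alpha_{k-1}$ we have $|z_1|^{-1} \le e^{\ell_k \log \ell_k}$ and $|y| \le 1$. So for every $m$,
\begin{equation} \label{small}
\| \alpha_k - \alpha_{k-1} \|_{C^m(M)} \le C_m \delta_k^{1/2} e^{(m+1) \ell_k \log \ell_k} \longrightarrow 0 \quad \textrm{as } \ell_k \to \infty.
\end{equation}
We always take $b$ small and the $\ell_j$ large and rapidly increasing. In this way $f \le 1$, (\ref{pinch}) holds, the intervals $\{ |\xi_j| \le 4\}$ are disjoint and lie in $\{ x<-10\}$, and $16 \sum_j \ell_j^{-1/2} \le b$.

Next we make $\alpha_k$ semipositive by adding a potential. Put $\sigma(x) = \sum_{j \le k} 2\lambda_j \beta(\xi_j/2)$ and $a = \int \sigma \le b$. Define $\psi = \psi_k(x)$ by
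\begin{equation} \label{psi}
\psi(0)=0, \qquad \psi'(x) = \int_{-\infty}^x \sigma - \frac{a}{2} (1+\rho'(x)).
\end{equation}
Near each end of $\RR$, $\psi$ is a constant plus $-a \log (1+e^{-|x|})$, so it is smooth on $M$. Since $-\frac{a}{2}(1+\rho') \le \psi' \le \frac{a}{2}(1-\rho')$, we have $|\psi'| \le b$ and $\psi \le a\log 2 \le 1$. Because $\ve_j^2 = \lambda_j \delta_j$ and $\mu^2 \le \mu$,
$$\begin{pmatrix} \lambda_j & \ve_j \mu \\ \ve_j \mu & \delta_j \mu \end{pmatrix} \ge 0.$$
It follows that the form $B := \tau \KE + \alpha_k + \ddbar \psi$ satisfies
\begin{equation} \label{margin}
B \ge \tau \KE + \Big( \frac{b}{2} \rho''(x) + \lambda_k \mathbf{1}_{\{ |\xi_k| \le 2\}} \Big) E_{11} + b f_0 \mu E_{22}.
\end{equation}

By \cite[Theorem 1.2]{TW1}, $T$ is the supremum of those $t$ for which $\omega_0 - t \Ric(\omega_0)$ becomes positive after adding $\ddbar$ of a smooth function. So (\ref{margin}) gives $T \ge 1$ for $\omega_0 = \KE + \alpha_k$. The form $\alpha_k$ restricts to zero on the fiber $\{ z_1=0\}$, whose area is therefore proportional to $\tau$. Hence $T=1$.

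As in the method of Tsuji \cite{Ts}, $\psi$ provides a barrier. Let
$$v = \phi - \psi + 2 + \int_0^t 2\log \frac{2}{1-s}\, ds,$$
and note that the integral is at most $4$. Writing $\omega^2 = r^2 \KE^2$ with $r>0$, we have
$$\heat v = 2 \log r - 2 + \tr_{\omega} B + 2\log \frac{2}{\tau}.$$
The arithmetic-geometric means inequality gives $\frac12 \tr_{\omega} B \ge \tau/r$, and $2\log r + \tau/r \ge 2 \log (\tau/2) + 2$ for all $r>0$. Combining this with the minimum principle and (\ref{upper}),
\begin{equation} \label{barrier}
\heat v \ge \frac12 \tr_{\omega} B, \qquad 1 \le v \le 8 + |\psi|, \qquad \phi \ge \psi - 5.
\end{equation}

\section{Potential estimate} \label{sectionpot}

In this section and the next we study the flow starting at $\KE+\alpha_k$. We regard $b, \ell_1, \ldots, \ell_{k-1}$ as fixed, take $\ell = \ell_k$ sufficiently large, and drop the index $k$ in (\ref{param}). Positive constants $C, c$ may depend on the fixed data but not on $\ell$ or $t$. The goal here is the estimate behind part (i) of Theorem \ref{maintheorem}, together with a bound for the oscillation of $\phi$ on the fibers.

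Consider the time $t = 1-\delta$. On the strip $|\xi| \le 1$ we have $h = \ve$ and $f \le 2\delta$, so (\ref{first}) gives
$$|u_y| \le 3\delta, \qquad \int_{\RR} G_{22}\, dy \le 4\delta.$$
Put $x'_{\pm} = x_* \pm \ell/4$ and $x_{\pm} = x_* \pm \ell$, and let $\Pi = [x'_-, x'_+] \times [-1,1]$. Since $G_{12} = u_{xy} + \ve \mu$,
$$\int_{\Pi} G_{12} = \frac{\ve \ell}{2} + \int_{-1}^1 \big( u_y(x'_+,y) - u_y(x'_-,y) \big) dy \ge \frac{\ve \ell}{2} - 12 \delta \ge \frac{\ve \ell}{4}.$$
On the other hand $G_{12}^2 \le G_{11}G_{22}$, so the Cauchy-Schwarz inequality yields
$$\frac{\lambda \delta \ell^2}{16} \le \int_{\Pi} G_{11} \int_{\Pi} G_{22} \le 2\delta \ell \int_{\Pi} u_{xx}.$$
The factor $\delta$ cancels. We conclude that for some $y_0 \in [-1,1]$,
\begin{equation} \label{gain}
u_x(x'_+, y_0) - u_x(x'_-, y_0) \ge \frac{\lambda \ell}{64} = \frac{\ell^{-1/2}}{64}.
\end{equation}
Recall that $u_x$ is increasing in $x$ and is at least $-(\tau+b)$. Hence on $[x'_+, x_+] \times \{ y_0\}$,
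$$\phi_x = u_x - (\tau+b)\rho' \ge \frac{\ell^{-1/2}}{64} - (\tau+b)(1+\rho') \ge c\ell^{-1/2},$$
because $1+\rho' \le 2e^x$. Integrating over this interval and using (\ref{upper}), we obtain
\begin{equation} \label{potential}
\inf_M \vp(1-\delta) \le - c\, \ell^{1/2}.
\end{equation}

For the diameter we need a version of (\ref{gain}) which is uniform in $y$. We claim that at every time $t_1 \in (0,1)$,
\begin{equation} \label{osc}
|\phi(x,y) - \phi(x,y')| \le C \qquad \textrm{for all } x,y,y'.
\end{equation}
For $y,y' \in [-1,1]$ this follows from (\ref{first}). For the remaining values, work at time $t_1$, put $\tau_1 = 1-t_1$, and define
$$\tilde{u}(x,y) = \begin{cases} u(x,y), & |y| \le 1, \\ u(x, \pm 1) + \tau_1 (|y|-1), & \pm y \ge 1, \end{cases} \qquad \tilde{\phi} = \tilde{u} - (\tau_1+b)\rho(x) - \tau_1 \rho(y).$$
Where $|y| \ge 1$ we have $A=0$, so $u$ is strictly convex in $y$ there, with limiting slopes $\pm \tau_1$. Therefore $u \le \tilde{u}$, and $\tilde{u}_y$ has a strictly positive jump across each of the lines $y = \pm 1$. Away from these lines $\tilde{G} := D^2 \tilde{u} + A$ is semipositive, since it equals either $G$ or $u_{xx}(x,\pm1)E_{11}$. Moreover,
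$$0 \le \tilde{\phi}(x,y) - \phi(x, \pm 1, t_1) \le 1 \qquad \textrm{for } \pm y \ge 1.$$
So (\ref{osc}) will follow once we show that $\phi(t_1) \ge \tilde{\phi} - C$.

Fix $t'<t_1$ and $0<\eta< \frac14 (1-t'/t_1)$, and consider
$$\Theta = \phi - \frac{t}{t_1} \tilde{\phi} + \eta P + \int_0^t \Big( 1 + 2 \log \frac{4}{1-s/t_1} \Big) ds$$
on $\RR^2 \times [0,t']$. It attains its minimum, since $P$ tends to infinity and the other terms are bounded. Suppose that this happens at a time $t>0$. The point does not lie on $y=\pm 1$, where $\Theta_y$ has a negative jump. Hence $D^2\Theta \ge 0$ there, which gives
$$G \ge \Big( 1 - \frac{t}{t_1} \Big) \omega_0 + \frac{t}{t_1} \tilde{G} - \eta \KE \ge \frac14 \Big( 1- \frac{t}{t_1} \Big) \KE.$$
Then (\ref{cma}) implies $\partial \Theta/\partial t \ge 1$ at this point, a contradiction. So the minimum occurs at $t=0$, and $\Theta \ge 0$. Letting $\eta \to 0$ and then $t' \to t_1$ proves the claim.

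We return to the time $1-\delta$. By convexity in $x$ and (\ref{osc}), for every $y$,
$$u_x(x_+, y) \ge \frac{u(x_+,y) - u(x'_+,y)}{x_+ - x'_+} \ge \frac{u(x_+,y_0) - u(x'_+,y_0)}{x_+ - x'_+} - \frac{C}{\ell} \ge u_x(x'_+, y_0) - \frac{C}{\ell}.$$
In the same way $u_x(x_-,y) \le u_x(x'_-,y_0) + C/\ell$. Together with (\ref{gain}), this gives
\begin{equation} \label{uniformgain}
\inf_y u_x(x_+, y) - \sup_y u_x(x_-, y) \ge c\, \ell^{-1/2} \qquad \textrm{at } t = 1-\delta.
\end{equation}

\section{Diameter estimate} \label{sectiondiam}

We now prove the estimate behind part (ii) of Theorem \ref{maintheorem}. A small modification of $u_x$ has squared gradient exactly
$$w := u_{xx} = G_{11}.$$
In view of (\ref{uniformgain}), an \emph{upper} bound for $w$ will therefore give a \emph{lower} bound for distances. We will show that
\begin{equation} \label{wbound}
w \le \ell^{-6/5} \qquad \textrm{for } |\xi| \le 1, \quad 0 \le t \le 1-\delta.
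\end{equation}

Differentiating (\ref{rma}) once and twice in $x$, we find
\begin{align}
\heat u_x & = \mu \big( f' G^{22} + 2h' G^{12} \big), \label{evux} \\
\heat w & = \mu \big( f'' G^{22} + 2h'' G^{12} \big) - \tr \big( G^{-1} G_x G^{-1} G_x \big). \label{evw}
\end{align}
Let $\langle \cdot, \cdot \rangle$ and $| \cdot |$ denote the inner product and norm defined by $G^{-1}$, and put $Z = G_x e_1 = Dw + h' \mu e_2$. Applying the symmetric matrix $G^{-1/2} G_x G^{-1/2}$ to the Euclidean unit vector $w^{-1/2} G^{1/2} e_1$ shows that
$$\tr \big( G^{-1} G_x G^{-1} G_x \big) \ge \frac{|Z|^2}{w}.$$
This is the usual good term in the second order estimates of Pogorelov \cite{P} and Yau \cite{Y}. We use it to pay for an exponential weight. Let $\kappa = 1/\ell$ and $W = e^{-\kappa x} w$. Then
\begin{align*}
e^{\kappa x} \heat W & = \heat w + 2\kappa \langle Dw, e_1 \rangle - \kappa^2 w |e_1|^2 \\
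& \le \mu \big( f'' G^{22} + 2(h'' - \kappa h') G^{12} \big) - \frac{|Z - \kappa w e_1|^2}{w}.
\end{align*}
We will apply the maximum principle to
$$Q = W - N u_x - K \sqrt{v}, \qquad N = \log^3 \ell, \quad K = \log^4 \ell.$$
By (\ref{barrier}), (\ref{evux}) and the concavity of the square root,
\begin{equation} \label{evQ}
\heat Q \le \mathcal{E} - \frac{K}{4\sqrt{v}} \tr_{\omega} B,
\end{equation}
where
$$\mathcal{E} = \mu \big( e^{-\kappa x} f'' - N f' \big) G^{22} + 2\mu \big( e^{-\kappa x} (h'' - \kappa h') - Nh' \big) G^{12}.$$

Fix $R \ge 10$, independent of $\ell$, so that the intervals $\{ |\xi_j| \le 4\}$ with $j<k$ lie in $[-R,0]$. For $x \le -R$ the integral in (\ref{psi}) is at most $16\ell^{-1/2}$, and it vanishes for $x \le x_* - 4\ell$. So (\ref{barrier}) gives
\begin{equation} \label{vbound}
v \le C \ \textrm{ for } x \ge -R, \qquad v \le C \ell^{1/2} \log \ell \ \textrm{ everywhere}.
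\end{equation}

We claim that the right hand side of (\ref{evQ}) is negative for $t \le 1-\delta$. For $x \ge 0$ we have $\mathcal{E}=0$. For $-R \le x \le 0$ the functions $f$ and $h$ do not depend on $\ell$, and (\ref{margin}) gives
$$\mathcal{E} \le CN \mu (G^{11} + G^{22}) \le CN \tr_{\omega} B.$$
Since $v \le C$ here and $K/N = \log \ell$, the claim holds for $x \ge -R$.

For $x \le -R$ we have $f = bf_0 + \delta \beta(\xi)$ and $h = \ve \beta(\xi)$. Since $\tau \ge \delta$ and $\mu \le C\rho''(y)$, the inequality (\ref{margin}) implies
\begin{equation} \label{margin2}
\lambda \mathbf{1}_{\{ |\xi| \le 2\}} G^{11} + \delta \mu G^{22} \le C \tr_{\omega} B.
\end{equation}
Direct differentiation shows that in this range
$$0 < f_0' \le 2 (\log^2 |x|) f_0, \qquad f_0'' \le 2 (\log^2 |x|) f_0'.$$
The expression $\mathcal{E}$ is linear in $(f,h)$, and we estimate its parts separately.
\begin{itemize}
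\item For $-2\ell \le x \le -R$ we have $e^{-\kappa x} f_0'' \le 2e^2 \log^2(2\ell) f_0' \le Nf_0'$. So the contribution of $bf_0$ is nonpositive.

\item For $x \le -2\ell$ we have $f_0 \le \delta^2$, and
$$e^{-\kappa x} f_0'' \le 4 e^{|x|} (\log^4 |x|) f_0 \le f_0^{3/4} \le \delta^{3/2}.$$
By (\ref{margin2}), the contribution of $bf_0$ is at most $C\delta^{1/2} \tr_{\omega} B$.

\item The terms involving $\beta$ are supported in $\{ |\xi| \le 2\}$, where $e^{-\kappa x} \le e^2 \ell^{3/2}$. Each derivative of $\beta(\xi)$ brings a factor $1/\ell$, so their contribution is at most
$$C \big( \ell^{-1/2} + N\ell^{-1} \big) \mu \big( \delta G^{22} + 2\ve |G^{12}| \big).$$
As $2\ve |G^{12}| \le \lambda G^{11} + \delta G^{22}$, this is at most $C \ell^{-1/2} \tr_{\omega} B$ by (\ref{margin2}).
\end{itemize}
Thus $\mathcal{E} \le C\ell^{-1/2} \tr_{\omega} B$ for $x \le -R$, whereas $K/(4\sqrt{v}) \ge \ell^{-1/4}$ by (\ref{vbound}). This proves the claim.

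On $M \times [0,1-\delta]$ there is a constant $\Lambda$, depending on $\ell$, with $\omega \le \Lambda \KE$ and $\tr_{\omega} \KE \le \Lambda$. In particular $w \le 2\Lambda e^{-|x|}$, so $Q$ is bounded. For $\eta>0$, the function $Q - \eta (P + \Lambda t)$ is a strict subsolution of the heat equation which attains its maximum on $\RR^2 \times [0,1-\delta]$. The maximum must occur at $t=0$, where $W = (1+b)e^{-\kappa x} \rho'' \le 3$. Letting $\eta \to 0$ and using $|u_x| \le 2$ and (\ref{vbound}), we get
$$W \le 3 + 4N + K\sqrt{v} \le \ell^{1/4} \log^5 \ell.$$
For $|\xi| \le 1$ we have $e^{\kappa x} \le e\,\ell^{-3/2}$. Hence $w \le e\, \ell^{-5/4} \log^5 \ell$ there, and (\ref{wbound}) follows.

Now let $t = 1-\delta$, and let $\Sigma = \{ x_- \le x \le x_+\} \times \PP^1 \subset M$. The function
$$H = u_x + \ve \int_{-\infty}^y \mu$$
is smooth on $\Sigma$, including along $z_2 = 0, \infty$. Since $h=\ve$ on $\Sigma$, we have $DH = Ge_1$, and so
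$$|\partial H|^2_{\omega} = G^{ij} H_i H_j = G_{11} \le \ell^{-6/5}.$$
By continuity this bound holds on all of $\Sigma$. Any path in $M$ from $\{ z_1=0\}$ to $\{ z_1 = \infty\}$ contains a subpath in $\Sigma$ which joins $\{ x=x_-\}$ to $\{ x = x_+\}$. By (\ref{uniformgain}), $H$ increases by at least $c\ell^{-1/2} - \ve$ along this subpath. Its length is therefore at least $c\ell^{-1/2} \ell^{3/5}$, and we conclude that
\begin{equation} \label{diameter}
\mathrm{diam}(M, \omega(1-\delta)) \ge c\, \ell^{1/10}.
\end{equation}

\begin{remark}
Nothing of this kind can happen on $\PP^n$. Let $\hat{\omega}$ be the Fubini-Study metric and $\omega_0$ any Hermitian metric. Since $\omega - \omega_0$ is closed, the quantities $\partial_k \partial_{\ov{k}} g_{i\ov{j}} - \partial_i \partial_{\ov{j}} g_{k\ov{k}}$ are independent of time. Computing in normal coordinates for $\hat{\omega}$, whose bisectional curvature is positive, gives
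$$\heat \tr_{\hat{\omega}} \omega \le (C - c\, \tr_{\hat{\omega}} \omega)\, \tr_{\omega} \hat{\omega}$$
(cf. \cite[Proposition 3.1]{TW1}). Hence $\omega(t) \le C\hat{\omega}$ up to the singular time.
\end{remark}

\section{Passage to the limit} \label{sectionlimit}

To finish the proof of Theorem \ref{maintheorem} we bound the volume from below and then let $k \to \infty$.

For the flow starting at $\KE+\alpha_k$, the volume is a fixed multiple of
\begin{equation} \label{volume}
\int_{\RR^2} \det G = \int_{\RR^2} \det D^2u + \int_{\RR^2} f\mu\, u_{xx} - \int_{\RR^2} \big( 2h\mu\, u_{xy} + h^2 \mu^2 \big).
\end{equation}
The first integral equals $4\tau(\tau+b)>0$, by Stokes' theorem. For the second, let $x_1 = -24/b$ and $|y| \le 1$. From (\ref{barrier}) and $|\psi'| \le b$ we have $u(x_1,y) \ge -5$, while (\ref{upper}) gives $u(0,y) \le 7$. By convexity, $u_x(x_1,y) \le b/2$. Hence $\int_{x_1}^{\infty} u_{xx}\, dx \ge b/2$, and the second integral is at least $b^2 f_0(x_1)/2$. In the third we integrate by parts in $x$ and use $|u_y| \le 2$. Its absolute value is at most
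$$4 \int_{\RR} |h'| + \int_{\RR} h^2 \le C_0 \sum_j \ell_j \ve_j,$$
where $C_0$ depends only on $\beta$. We require the $\ell_j$ to be so large that this is at most $b^2f_0(x_1)/4$. Then (\ref{volume}) has a positive lower bound which is independent of $k$ and of $t<1$.

We use the standard fact that solutions of (\ref{crf}) depend continuously on the initial metric. That is, if a solution exists on $[0,t']$, then so does the solution from any initial metric sufficiently close in $C^{\infty}$, and the two solutions are close in $C^{\infty}(M \times [0,t'])$.

Inside the given neighborhood of $\KE$ choose a closed neighborhood $\mathcal{U}_0$ consisting of metrics which satisfy (\ref{pinch}). Fix $b$ so that $\KE + \alpha_0$ lies in its interior. Suppose that $\ell_1, \ldots, \ell_{k-1}$ and a closed neighborhood $\mathcal{U}_{k-1}$ of $\KE + \alpha_{k-1}$ have been chosen. Put $t_k = 1-\delta_k$, so that
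$$|\log (1-t_k)| = \ell_k \log^2 \ell_k.$$
By (\ref{small}), for $\ell_k$ large the metric $\KE + \alpha_k$ lies in the interior of $\mathcal{U}_{k-1}$, and $\| \alpha_k - \alpha_{k-1}\|_{C^k} \le 2^{-k}$. By (\ref{potential}) and (\ref{diameter}), after increasing $\ell_k$ its flow satisfies (i) and (ii) at time $t_k$, with strict inequalities. Choose a closed neighborhood $\mathcal{U}_k \subset \mathcal{U}_{k-1}$ of $\KE+\alpha_k$ such that the flow from every metric in $\mathcal{U}_k$ exists on $[0,t_k]$ and satisfies (i) and (ii) at time $t_k$.

The forms $\alpha_k$ converge smoothly to a form $\alpha$, and $\omega_0 = \KE + \alpha$ belongs to every $\mathcal{U}_k$. So its flow exists on $[0,1)$ and satisfies (i) and (ii) for all $k$. The area of the fiber $\{ z_1=0\}$ is still proportional to $1-t$, so $T=1$. Finally, the lower bound for the volume passes to the limit at each fixed $t<1$, by continuous dependence. Theorem \ref{maintheorem} is proved.

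\section{Higher dimensions} \label{sectionhigher}

It remains to prove Corollary \ref{corollary}. Let $\omega(t)$ be a solution given by Theorem \ref{maintheorem}, and let $\omega_{\mathrm{FS}}$ be the Fubini-Study metric on $\PP^m$, normalized by $\Ric(\omega_{\mathrm{FS}}) = \omega_{\mathrm{FS}}$. For any small $\eta>0$, the product metric $\omega(t) + (1+\eta-t) \omega_{\mathrm{FS}}$ solves (\ref{crf}) with $T=1$, and its volume is bounded below. Passing to the product does not increase the potential or decrease the diameter. This proves (a), and reduces (b) to the case $n=3$.

For $n=3$ we use the torus bundle ansatz of Goldstein-Prokushkin \cite{GP} and Grantcharov-Grantcharov-Poon \cite{GGP}. Write $\KE = \omega_1 + \omega_2$, where $\omega_j$ comes from the $j$-th factor. Let $\pi: S^3 \times S^3 \to \PP^1 \times \PP^1$ be the product of the Hopf fibrations, with real connection forms $\theta_1, \theta_2$ scaled so that $d\theta_j = \pi^*\omega_j$. We give $S^3\times S^3$ the Calabi-Eckmann complex structure \cite{CE} for which $\pi$ is holomorphic and $\theta_1 - \sqrt{-1}\theta_2$ has type $(1,0)$.

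We may assume that $\omega_0$ is so close to $\KE$ that $\KE^2 + \ddbar \omega_0$ is a volume form. It has the same integral as $\KE^2$. By Yau's solution of the Calabi conjecture \cite{Y}, there is a smooth real function $\gamma$ on $\PP^1 \times \PP^1$ with
\begin{equation} \label{yau}
(\KE + \ddbar \gamma)^2 = \KE^2 + \ddbar \omega_0.
\end{equation}
Define a $(1,0)$ form by
$$\theta = (1+\sqrt{-1})(\theta_1 - \sqrt{-1}\theta_2) - \sqrt{-1}\, \pi^* \partial \gamma.$$
Then $d\theta = \pi^* (F_1 + \sqrt{-1}F_2)$, where $F_1 = \KE + \ddbar \gamma$ and $F_2 = \omega_1 - \omega_2$ are closed real $(1,1)$ forms. Using $F_2^2 = -\KE^2$ and (\ref{yau}), we find
$$\ddbar \big( \sqrt{-1}\, \theta \wedge \ov{\theta} \big) = - \pi^* (F_1^2 + F_2^2) = - \pi^* \ddbar \omega_0.$$
Since $\omega(t) - \omega_0$ is closed, the Hermitian metrics
$$\Omega(t) = \pi^* \omega(t) + \sqrt{-1}\, \theta \wedge \ov{\theta}$$
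are pluriclosed.

For local holomorphic coordinates $z_1, z_2$ on the base, the nowhere vanishing $(3,0)$ form $dz_1 \wedge dz_2 \wedge \theta$ is closed, and hence holomorphic. As $\Omega(t)^3 = 3\pi^*\omega(t)^2 \wedge \sqrt{-1}\, \theta \wedge \ov{\theta}$, it follows that $\Ric(\Omega(t)) = \pi^* \Ric(\omega(t))$. Therefore $\Omega(t)$ solves the Chern-Ricci flow. Its potential is $\pi^*\vp$, and its volume is a constant multiple of the volume of $\omega(t)$. The map $\pi$ is surjective and does not increase distances, so (ii) holds for $\Omega(t)$ as well, and in particular $T=1$. This proves Corollary \ref{corollary}.

\end{document}
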